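\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ag}[1]{\langle#1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[First-order spectral expansions]{A short proof of the first-order spectral expansions in periodic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhuge's first-order expansion, with error $O(\e^{\frac32-})$, of the Dirichlet spectral projections of $-\dv(A(\cdot/\e)\nabla)$ in a smooth, strictly convex domain. The spectral argument consists of one quasimode and an identity between two orthogonal projections. We also prove the underlying theorem on boundary layers, by a comparison in an inscribed ball and Plancherel's theorem, without half-space problems or Diophantine conditions. The expansions of eigenvalues and of gradients follow.
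\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}
The subject of this paper is the first-order behavior, as $\e\to0$, of the Dirichlet eigenspaces of
\[
\cL_\e=-\dv(A(x/\e)\nabla)=-\partial_i\{a_{ij}(x/\e)\partial_j\}
\]
in a bounded domain $\Omega\subset\R^d$, $d\ge3$. Repeated indices are summed, and each $a_{ij}$ is a real $m\times m$ matrix. We work under the \emph{standard assumptions}:
\begin{itemize}
\item Ellipticity: $\Lambda^{-1}|\xi|^2\le \xi_i\cdot a_{ij}\xi_j\le\Lambda|\xi|^2$ for all $\xi_1,\dots,\xi_d\in\R^m$.
\item Periodicity and regularity: $A$ is a smooth function on $\T^d=\R^d/\Z^d$.
\item Symmetry: $a_{ij}^T=a_{ji}$.
\end{itemize}
The domain is smooth and strictly convex, meaning that the principal curvatures of $\partial\Omega$ are positive. We write $O(\e^{b-})$ or $C\e^{b-}$ for a bound $C_\sigma\e^{b-\sigma}$ valid for every $\sigma\in(0,b)$.

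The first-order correction to the spectrum comes from a boundary layer. In polygons it may depend on the sequence along which $\e\to0$, as shown by Santosa, Moskow and Vogelius \cite{SV93,MV97}. In strictly convex domains the boundary layer has a limit. This was discovered by G\'erard-Varet and Masmoudi \cite{GM12}, and the rate $O(\e^{\frac12-})$ is due to Armstrong, Kuusi, Mourrat and Prange \cite{AKMP} for $d\ge4$ and to Shen and Zhuge \cite{SZ18} for $d=3$. Prange \cite{Pr13} used \cite{GM12} to expand the eigenvalues. Zhuge \cite{Zh} improved that expansion and found the expansion of the eigenspaces. The three theorems below are his, and our contribution is their proof.

Let $\cL_0$ be the homogenized operator. For $\e\ge0$, let $T_\e$ be the inverse of $\cL_\e$ with zero Dirichlet data, and let $\lambda_{\e,1}\le\lambda_{\e,2}\le\cdots$ be the eigenvalues of $\cL_\e$, with orthonormal eigenfunctions $\phi_{\e,k}$. Fix an eigenvalue $\lambda_0=\lambda_{0,L}=\dots=\lambda_{0,L+M-1}$ of multiplicity $M$. Denote by $S_\e$ the orthogonal projection of $L^2(\Omega;\R^m)$ onto the span $\cR(S_\e)$ of $\phi_{\e,L},\dots,\phi_{\e,L+M-1}$. The correctors $\chi,\varUpsilon$ and the boundary layer operator $K^{bl}$ are defined in Section 2. In the following statements $\e$ is small, and the constants depend only on $\lambda_0$, $A$, $\Omega$ and $\sigma$.

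\begin{theorem}\label{thm.values}
With $\theta=-\lambda_0M^{-1}\operatorname{tr}(S_0K^{bl}S_0)$,
\[
\Big|\frac1M\sum_{j=0}^{M-1}\lambda_{\e,L+j}-\lambda_0-\e\theta\Big|\le C\e^{\frac32-}.
\]
\end{theorem}

The next statement is the main theorem of \cite{Zh}.

\begin{theorem}\label{thm.main}
Define $\Psi^{bl}:\cR(S_0)\to\cR(S_0)^\perp$ by
\begin{equation}\label{eq.Psi}
\Psi^{bl}g=\lambda_0^{-1}(\lambda_0^{-1}-T_0)^{-1}(I-S_0)K^{bl}g,
\end{equation}
and put $Z_\e=(\chi^\e\nabla+\Psi^{bl})S_0$, so that $Z_\e^*=S_0(\chi^\e\nabla+\Psi^{bl})^*$. Then
\begin{align}
\norm{S_\e-S_0-\e Z_\e}_{\cR(S_0)\to L^2(\Omega)}&\le C\e^{\frac32-},\label{est.main1}\\
\norm{S_\e-S_0-\e Z_\e-\e Z_\e^*}_{L^2(\Omega)\to L^2(\Omega)}&\le C\e^{\frac32-}.\label{est.main2}
\end{align}
\end{theorem}

\begin{theorem}\label{thm.grad}
Suppose $M=1$. Write $\phi_\e=\phi_{\e,L}$, with the sign chosen so that $\Ag{\phi_\e,\phi_0}\ge0$, and let $\psi=\Psi^{bl}\phi_0$ and $\delta(x)=\dist(x,\partial\Omega)$. Then, in $L^2(\Omega)$,
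\begin{align*}
\phi_\e&=\phi_0+\e\chi^\e\nabla\phi_0+\e\psi+O(\e^{\frac32-}),\\
\delta\nabla\phi_\e&=\delta(I+(\nabla\chi)^\e)\nabla(\phi_0+\e\psi)
+\e\delta(\chi^\e I+(\nabla\varUpsilon)^\e)\nabla^2\phi_0+O(\e^{\frac32-}).
\end{align*}
\end{theorem}

\begin{remark}
We do not treat the Neumann problem or domains of finite type, for which \cite{Zh} indicates parallel results. For the homogenized boundary data we prove only the H\"older regularity that is needed here; more is known \cite{SZ20}.
\end{remark}

The known proof of Theorem \ref{thm.main} has two stages, and we replace both.

The first stage is the homogenization of the boundary layer (Theorem \ref{thm.bl}), which \cite{Zh} quotes from \cite{AKMP,SZ18,SZ20}. Those papers use degenerate systems on $\T^d\times\R_+$, Diophantine normals, a Calder\'on--Zygmund decomposition of $\partial\Omega$ and weighted inequalities. Section 3 needs none of these. As in \cite{AKMP}, we start from the Poisson kernel expansion of Kenig, Lin and Shen \cite{KLS} and show that its oscillating weight is locally periodic (see \cite{Mo26} for a recent study of this weight). A single comparison gives both the convergence of the weight and its H\"older continuity along $\partial\Omega$ with an exponent above $\frac12$. Such functions are multipliers on $H^{1/2}(\partial\Omega)$, so each Fourier mode can then be estimated on the whole boundary at once. The comparison is related to that of Feldman and Zhang \cite{FZ19} for nearby half-spaces and to the inscribed domains of \cite{Zh18}. The Fourier method goes back to Aleksanyan, Shahgholian and Sj\"olin \cite{ASS}; see also \cite{GZ20}.

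The second stage is spectral. In \cite{Zh} it involves contour integrals of resolvents, a separate analysis on $\cR(S_0)^\perp$ and, for the eigenvalues, Osborn's theorem \cite{Os75}. In Section 4 we only check that $S_0+\e Z_\e$ is a quasimode, in the classical manner of \cite{VL}, and apply an elementary identity for a pair of projections (cf.\ \cite[Chapter I]{Kato}). This proves Theorems \ref{thm.main} and \ref{thm.values}. Section 5 deduces Theorem \ref{thm.grad}. A reader who takes Theorem \ref{thm.bl} as known, as \cite{Zh} does, may skip Section 3.

\section{Notations and Preliminaries}
For periodic $f$ we write $f^\e(x)=f(x/\e)$. The outer unit normal is $n=n(y)$. Unless stated otherwise, $O(\cdot)$ refers to the norm of $L^2(\Omega)$ or to the operator norm on that space.

The correctors $\chi_k$ and $\varUpsilon_{jk}$ are the smooth periodic matrices of mean zero for which
\[
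p_{jk}=a_{jk}+a_{j\ell}\partial_\ell\chi_k,\qquad
q_{ijk}=a_{ij}\chi_k+a_{i\ell}\partial_\ell\varUpsilon_{jk}
\]
satisfy $\partial_jp_{jk}=0$ and $\partial_iq_{ijk}=\hat a_{jk}-p_{jk}$. Here $\hat a_{jk}=\int_{\T^d}p_{jk}$, and $\cL_0=-\hat a_{jk}\partial_{jk}$. We abbreviate $\chi^\e\nabla u=\chi_k^\e\partial_ku$ and $\varUpsilon^\e\nabla^2u=\varUpsilon_{jk}^\e\partial_{jk}u$. For smooth $u$, the product rule and the two cell problems give
\begin{equation}\label{eq.first}
\begin{aligned}
\cL_\e(u+\e\chi^\e\nabla u)
&=-p_{jk}^\e\partial_{jk}u-\e\partial_i\{(a_{ij}\chi_k)^\e\partial_{jk}u\}\\
&=\cL_0u-\e q_{ijk}^\e\partial_{ijk}u+\e\partial_i\{(a_{i\ell}\partial_\ell\varUpsilon_{jk})^\e\partial_{jk}u\}.
\end{aligned}
\end{equation}
A smooth periodic $f$ of mean zero is the divergence of a smooth periodic $F$. For $h\in C^1(\overline\Omega)$ we then have $f^\e h=\e\dv(F^\e h)-\e F^\e\cdot\nabla h$, so
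\begin{equation}\label{est.osc}
\norm{f^\e h}_{H^{-1}(\Omega)}\le C\e.
\end{equation}
Given $g\in C^\infty(\overline\Omega;\R^m)$, set
\[
U_\e=g+\e\chi^\e\nabla g+\e^2\varUpsilon^\e\nabla^2g,\qquad
F^*=\Big(\int_{\T^d}q_{ijk}\Big)\partial_{ijk}g.
\]
In $\cL_\e U_\e$, the last term of \eqref{eq.first} is cancelled up to $-\e^2\partial_i\{(a_{i\ell}\varUpsilon_{jk})^\e\partial_{jk\ell}g\}$. By \eqref{est.osc}, therefore,
\begin{equation}\label{eq.second}
\cL_\e U_\e=\cL_0g-\e F^*+O(\e^2)\quad\text{in }H^{-1}(\Omega).
\end{equation}

Besides classical elliptic theory, we quote three results. The first two hold in every bounded smooth domain, including those in which the boundary layer has no limit.

\smallskip
\emph{(a) Avellaneda--Lin} \cite[Theorem 3]{AL}. For $\e\ge0$, the Poisson kernel of $\cL_\e$ in a bounded smooth domain $U$ satisfies
\begin{equation}\label{est.AL}
|\cP_\e(x,y)|\le C\dist(x,\partial U)\,|x-y|^{-d}.
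\end{equation}
In particular, $\sup_U|u|\le C\sup_{\partial U}|u|$ if $\cL_\e u=0$ in $U$; we call this the maximum principle. The constant depends on $A$ only through $\Lambda$ and a H\"older norm. By scaling, one constant thus serves for all translates of $A$ and all translates and dilates of $U$.

\smallskip
\emph{(b) Kenig--Lin--Shen} \cite[Theorem 1.1 and Section 3]{KLS}. The Green functions of $\cL_\e$ and $\cL_0$ in $\Omega$ differ by at most $C\e|x-y|^{1-d}$, whence
\begin{equation}\label{est.T}
T_\e-T_0=O(\e).
\end{equation}
Let $\Phi_{\e,j}$ be the matrix solution of $\cL_\e\Phi_{\e,j}=0$ in $\Omega$ with $\Phi_{\e,j}=x_jI$ on $\partial\Omega$. Then
\begin{equation}\label{est.KLS}
|\cP_\e(x,y)-\cP_0(x,y)\omega_\e(y)|\le C\e\ln(2+\e^{-1})\,|x-y|^{-d},
\end{equation}
where, with $a(n,\tau)=n_in_ja_{ij}(\tau)$ and $\hat a(n)=n_in_j\hat a_{ij}$,
\begin{equation}\label{eq.omega}
\omega_\e(y)=\hat a(n)^{-1}\big(n_in_j\partial_i\Phi_{\e,j}(y)\big)^Ta(n,y/\e).
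\end{equation}

\emph{(c) Stationary phase} \cite[Chapter VIII, \S3]{Stein}. Since the Gaussian curvature does not vanish, the surface measure $\mu$ of $\partial\Omega$ satisfies $|\widehat\mu(\eta)|\le C|\eta|^{-(d-1)/2}$.

\smallskip
From these we shall derive the following theorem of \cite{AKMP,SZ18,SZ20}.

\begin{theorem}\label{thm.bl}
Let $f\in C^\infty(\partial\Omega\times\T^d;\R^m)$, and let $\cL_\e z_\e=0$ in $\Omega$ with $z_\e(y)=f(y,y/\e)$ on $\partial\Omega$. There is $\bar f\in C^{3/5}(\partial\Omega;\R^m)$, linear in $f$, such that the solution $z_0\in H^1(\Omega;\R^m)$ of $\cL_0z_0=0$, $z_0|_{\partial\Omega}=\bar f$, satisfies
\[
\norm{z_\e-z_0}_{L^2(\Omega)}\le C\e^{\frac12-}.
\]
\end{theorem}

For $g\in\cR(S_0)$, take $f(y,\tau)=-\chi_k(\tau)\partial_kg(y)$ and define
\begin{equation}\label{eq.K}
K^{bl}g=z_0+T_0F^*.
\end{equation}
This is the limit of the first-order boundary layer correction $z_\e+T_\e F^*$, so it is the operator of \cite{Zh}. Indeed, both there and in \eqref{eq.Bg} below, $K^{bl}g$ is the $L^2$ limit of $\e^{-1}(T_\e\cL_0g-g-\e\chi^\e\nabla g)$.

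\section{Homogenization of Boundary Layers}
In this section we prove Theorem \ref{thm.bl}. The idea is to treat the phase $y/\e$ in \eqref{eq.omega} as an independent variable $\tau$. For $0<\e\le1$, $y\in\partial\Omega$ and $\tau\in\T^d$, let $D=(\Omega-y)/\e$ and $n=n(y)$. Let $W=(W_1,\dots,W_d)$ consist of the matrix solutions of
\begin{equation}\label{eq.W}
\partial_i\{a_{i\ell}(\tau+x)\partial_\ell W_j+a_{ij}(\tau+x)\}=0\ \text{ in }D,\qquad W_j=0\ \text{ on }\partial D,
\end{equation}
and put
\[
N_\e(y,\tau)=I+n_in_j\partial_iW_j(0).
\]
When $\tau=y/\e$, we have $\e W_j(x)=\Phi_{\e,j}(y+\e x)-(y_j+\e x_j)I$. Hence
\begin{equation}\label{eq.omegaN}
\omega_\e(y)=\hat a(n)^{-1}N_\e(y,y/\e)^Ta(n,y/\e).
\end{equation}

The function $W-\chi(\tau+\cdot)$ solves the homogeneous system with bounded boundary values, so $|W|\le C$ by the maximum principle. The boundaries $\partial D$ are uniformly smooth at unit scale, and local Schauder estimates give
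\begin{equation}\label{est.W}
\norm{W}_{C^k(\overline D)}\le C_k\ \text{ for all }k,\qquad |W(x)|\le C\min(1,|x\cdot n|).
\end{equation}
The second bound follows from the first because $\dist(x,\partial D)\le|x\cdot n|$ by convexity. There is also $r_0>0$, depending only on $\Omega$, such that
\begin{equation}\label{eq.ball}
B(-rn,r)\subset D\qquad\text{for }0<r\le r_0/\e.
\end{equation}

\begin{lemma}\label{lem.compare}
For $\e,\e'\in(0,1]$, $y,y'\in\partial\Omega$ and $\tau\in\T^d$,
\[
|N_\e(y,\tau)-N_{\e'}(y',\tau)|\le C\big(\e+\e'+|y-y'|^{4/3}\big)^{\frac12-}.
\]
\end{lemma}

\begin{proof}
Let $D',n',W'$ correspond to $(\e',y',\tau)$. Set $h=|n-n'|\le C|y-y'|$ and
\[
s=C_0(\e+\e'+h^{4/3})^{1/2},\qquad \rho=s^{-2},\qquad\text{where }C_0^2=\max(1,2/r_0).
\]
Then $h\le s^{3/2}$ and $2\rho\le r_0/\max(\e,\e')$. It suffices to prove that $|\nabla W(0)-\nabla W'(0)|\le Cs^{1-}$, and by \eqref{est.W} we may assume $s\le\frac12$.

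Let $B=B(-\rho n,\rho-s)$ and $x_0=-sn\in\partial B$. Since
\[
|2\rho n'-\rho n|=\rho\sqrt{1+2h^2}\le\rho+\rho h^2\le\rho+s,
\]
the ball $B$ lies in $B(-2\rho n',2\rho)$ as well as in $B(-2\rho n,2\rho)$. By \eqref{eq.ball}, $B\subset D\cap D'$. Thus $w=W-W'$ solves $\dv(A(\tau+\cdot)\nabla w)=0$ in $B$. For $z\in\partial B$ and $r=|z-x_0|$,
\begin{gather*}
|z\cdot n|=s+\frac{r^2}{2(\rho-s)}\le s+s^2r^2,\\
|z\cdot n'|\le|z\cdot n|+s^{3/2}(s+r)\le3(s+s^2r^2).
\end{gather*}
By \eqref{est.W}, we obtain $|w(z)|\le Cs+C\mathbf 1_{\{r>2\}}\min(1,s^2r^2)$. Now apply \eqref{est.AL} in $B$. For $x\in B$ with $|x-x_0|\le1$, it gives
\[
|w(x)|\le Cs+C\int_{\partial B\cap\{r>2\}}\frac{\min(1,s^2r^2)}{r^d}\,dz
\le Cs+C\sum_{j\ge1}2^{-j}\min(1,4^js^2)\le Cs.
\]
Interpolating with the $C^k$ bound in \eqref{est.W} on the ball $B(x_0-\frac12n,\frac12)$, we get $|\nabla w(x_0)|\le C_ks^{1-1/k}$ for every $k$. Finally, $|x_0|=s$, so $\nabla W$ and $\nabla W'$ change by at most $Cs$ between $x_0$ and $0$.
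\end{proof}

\begin{lemma}\label{lem.limit}
There is a function $N_0$ with $|N_\e-N_0|\le C\e^{\frac12-}$ on $\partial\Omega\times\T^d$, and
\[
\sup_\tau\norm{N_0(\cdot,\tau)}_{C^{5/8}(\partial\Omega)}<\infty,\qquad
\sup_y\norm{N_0(y,\cdot)}_{C^k(\T^d)}<\infty\ \text{ for all }k.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem.compare} shows that $N_\e$ is uniformly Cauchy, with the stated rate. It also shows that the limit is H\"older continuous in $y$ with any exponent below $\frac23$.

The solution of \eqref{eq.W} depends smoothly on $\tau$ as an element of $H^1_0(D)$. With \eqref{est.W}, this makes $N_\e$, and hence $N_0$, continuous in $\tau$. Differentiating \eqref{eq.W} in $\tau$ and using the energy estimate inductively, we find
\[
\norm{\nabla\partial_\tau^\gamma W}_{L^2(D)}\le C_\gamma|D|^{1/2}\le C_\gamma\e^{-d/2}
\]
for every multi-index $\gamma$. Let $W_\xi$, $\xi\in\Z^d\setminus\{0\}$, be a Fourier coefficient of $W$ in $\tau$. Then $\norm{\nabla W_\xi}_{L^2(D)}\le C_\ell\,\e^{-d/2}|\xi|^{-\ell}$ for all $\ell$, while $|\nabla^2W_\xi|\le C$. Averaging over the ball \eqref{eq.ball} of radius $r_0\e$ gives $|\nabla W_\xi(0)|\le C\e+C_\ell\,\e^{-d}|\xi|^{-\ell}$. Consequently, the $\xi$-th Fourier coefficient of $N_0(y,\cdot)$ is at most
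\[
C\e^{1/3}+C_\ell\,\e^{-d}|\xi|^{-\ell}\qquad\text{for every }\e\in(0,1].
\]
With $\e=|\xi|^{-3k}$ and $\ell=(3d+1)k$, this is at most $C_k|\xi|^{-k}$, for any $k\ge1$.
\end{proof}

\begin{lemma}\label{lem.mode}
Let $b\in C^{3/5}(\partial\Omega;\mathbb C^m)$ and $\zeta\in\R^d\setminus\{0\}$. If $\cL_0v=0$ in $\Omega$ and $v(y)=e^{\ii\zeta\cdot y}b(y)$ on $\partial\Omega$, then
\[
\norm{v}_{L^2(\Omega)}\le C|\zeta|^{-1/2}\norm{b}_{C^{3/5}(\partial\Omega)}.
\]
\end{lemma}

\begin{proof}
Let $\norm{F}_{L^2(\Omega)}=1$. Green's formula gives
\[
\int_\Omega v\cdot F=-\int_{\partial\Omega}e^{\ii\zeta\cdot y}\varphi\,d\mu,
\qquad \varphi=b\cdot n_i\hat a_{ij}\partial_jT_0F.
\]
We have $\norm{T_0F}_{H^2(\Omega)}\le C$. Since $\frac35>\frac12$, functions in $C^{3/5}$ are multipliers on $H^{1/2}(\partial\Omega)$, as the Gagliardo seminorm shows. So $\varphi$ has an extension with $\norm{\varphi}_{H^1(\R^d)}\le C\norm{b}_{C^{3/5}}$. By Plancherel's theorem, the Cauchy--Schwarz inequality and (c),
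\[
\Big|\int_{\partial\Omega}e^{\ii\zeta\cdot y}\varphi\,d\mu\Big|^2
\le C\norm{\varphi}_{H^1(\R^d)}^2\int_{\R^d}\frac{d\eta}{|\eta|^2|\eta-\zeta|^{d-1}}.
\]
The last integral converges because $d\ge3$, and by scaling it equals $C|\zeta|^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.bl}]
Let $\cL_0v_\e=0$ in $\Omega$ with $v_\e(y)=\omega_\e(y)f(y,y/\e)$ on $\partial\Omega$. Both $z_\e$ and $v_\e$ are bounded, by the maximum principle. Together with \eqref{est.KLS}, this gives $|z_\e-v_\e|\le C\min(1,\e\ln(2+\e^{-1})/\delta)$. Hence $z_\e-v_\e=O(\e^{\frac12-})$.

Consider the Fourier series
\[
\hat a(n)^{-1}N_0(y,\tau)^Ta(n,\tau)f(y,\tau)=\sum_{\xi\in\Z^d}b_\xi(y)e^{2\pi\ii\xi\cdot\tau}.
\]
By Lemma \ref{lem.limit}, the $b_\xi$ are bounded in $C^{5/8}(\partial\Omega)$, and $\sup|b_\xi|$ decays faster than any power of $|\xi|$. Interpolation gives $\sum_\xi\norm{b_\xi}_{C^{3/5}}<\infty$. Put $\bar f=b_0$. It belongs to $H^{1/2}(\partial\Omega)$, so $z_0\in H^1(\Omega)$. By \eqref{eq.omegaN} and Lemma \ref{lem.limit}, the boundary value of $v_\e-z_0$ is
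\[
\sum_{\xi\ne0}b_\xi(y)e^{2\pi\ii\xi\cdot y/\e}
\]
up to a uniform error $C\e^{\frac12-}$. Apply Lemma \ref{lem.mode} to each term and the maximum principle to the error. The result is $v_\e-z_0=O(\e^{\frac12-})$.
\end{proof}

\section{Expansion of Dirichlet Eigenfunctions and Eigenvalues}
For $\e\ge0$, let $B_\e=I-\lambda_0T_\e$. The kernel of $B_0$ is $\cR(S_0)$, and \eqref{eq.Psi} says that $\Psi^{bl}g$ is the solution in $\cR(S_0)^\perp$ of
\begin{equation}\label{eq.BPsi}
B_0\Psi^{bl}g=K^{bl}g-S_0K^{bl}g.
\end{equation}
As $\cR(S_0)$ is a finite-dimensional space of smooth functions, the operators $Z_\e$ are uniformly bounded on $L^2(\Omega;\R^m)$.

\begin{lemma}\label{lem.quasi}
We have $S_0Z_\e=O(\e)$ and
\begin{equation}\label{eq.quasi}
B_\e(S_0+\e Z_\e)=-\e S_0K^{bl}S_0+O(\e^{\frac32-}).
\end{equation}
\end{lemma}

\begin{proof}
It is enough to test both claims on each element $g$ of a basis of $\cR(S_0)$. Let $z_\e$ and $\tilde z_\e$ solve $\cL_\e z=0$ with boundary values $-\chi^\e\nabla g$ and $-\varUpsilon^\e\nabla^2g$, respectively. Then $\tilde z_\e$ is bounded, and $U_\e+\e z_\e+\e^2\tilde z_\e$ vanishes on $\partial\Omega$. The maps $T_\e:H^{-1}\to H^1_0$, $\e\ge0$, are uniformly bounded, so \eqref{eq.second} yields
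\[
U_\e+\e z_\e+\e^2\tilde z_\e=\lambda_0T_\e g-\e T_\e F^*+O(\e^2).
\]
By Theorem \ref{thm.bl}, \eqref{est.T} and \eqref{eq.K}, this becomes
\begin{equation}\label{eq.Bg}
B_\e g=-\e(\chi^\e\nabla g+K^{bl}g)+O(\e^{\frac32-}).
\end{equation}
Next, $\chi^\e\nabla g$ is $O(\e)$ in $H^{-1}$ by \eqref{est.osc}. Using also \eqref{est.T} and \eqref{eq.BPsi}, we get
\[
B_\e Z_\e g=\chi^\e\nabla g+K^{bl}g-S_0K^{bl}g+O(\e).
\]
Adding $\e$ times this to \eqref{eq.Bg} proves \eqref{eq.quasi}. Finally, $S_0\Psi^{bl}g=0$, so $S_0Z_\e g=\lambda_0S_0T_0(\chi^\e\nabla g)=O(\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By \eqref{est.T} and the min-max principle, $|\lambda_{\e,k}^{-1}-\lambda_{0,k}^{-1}|\le C\e$ for all $k$. So the eigenvalues of $B_\e$ are $O(\e)$ on $\cR(S_\e)$ and stay away from zero on $\cR(S_\e)^\perp$. That is, for small $\e\ge0$ and all $h\in L^2(\Omega;\R^m)$,
\begin{equation}\label{est.gap}
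B_\e S_\e=O(\e),\qquad \norm{(I-S_\e)h}_{L^2}\le C\norm{(I-S_\e)B_\e h}_{L^2}.
\end{equation}
Since $B_\e-B_0=O(\e)$, both $B_\e S_0$ and $B_0S_\e$ are $O(\e)$. By \eqref{est.gap}, so are $(I-S_\e)S_0$ and $(I-S_0)S_\e$. Therefore
\begin{equation}\label{est.zero}
S_\e-S_0=(I-S_0)S_\e-\big((I-S_\e)S_0\big)^*=O(\e).
\end{equation}
In particular, $S_\e Z_\e=S_0Z_\e+O(\e)=O(\e)$. Now apply $I-S_\e$ to \eqref{eq.quasi}. Because $(I-S_\e)S_0=O(\e)$, the right side becomes $O(\e^{\frac32-})$, and \eqref{est.gap} gives
\[
(I-S_\e)(S_0+\e Z_\e)=O(\e^{\frac32-}).
\]
As $\e S_\e Z_\e=O(\e^2)$, this reads
\begin{equation}\label{eq.SS}
S_\e S_0=S_0+\e Z_\e+O(\e^{\frac32-}),
\end{equation}
which is \eqref{est.main1}. To obtain \eqref{est.main2}, insert \eqref{eq.SS} and \eqref{est.zero} into the identity
\[
S_\e=S_\e S_0+(S_\e S_0)^*-S_0+(S_\e-S_0)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.values}]
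Write $B_\e S_\e=B_\e S_\e S_0+B_\e S_\e(S_\e-S_0)$. The last term is $O(\e^2)$, so \eqref{eq.SS} and \eqref{eq.quasi} give $B_\e S_\e=-\e S_0K^{bl}S_0+O(\e^{\frac32-})$. For $L\le k<L+M$ we have $\lambda_{\e,k}-\lambda_0=\lambda_0(1-\lambda_0/\lambda_{\e,k})+O(\e^2)$. Hence
\begin{equation}\label{eq.LS}
(\cL_\e-\lambda_0)S_\e=\lambda_0B_\e S_\e+O(\e^2)=-\e\lambda_0S_0K^{bl}S_0+O(\e^{\frac32-}).
\end{equation}
The final remainder has rank at most $2M$, and the theorem follows by taking traces.
\end{proof}

\section{Interior expansion of gradient}
It remains to pass from $L^2$ to the gradient. As in \cite{Zh}, this is done with a weighted Caccioppoli inequality, which we apply once to the whole remainder.

\begin{proof}[Proof of Theorem \ref{thm.grad}]
Let $g=\phi_0$. Then $S_\e g=c\phi_\e$, where $c\ge0$ and $1-c^2=\norm{(I-S_\e)g}_{L^2}^2=O(\e^2)$. Thus $\norm{S_\e g-\phi_\e}_{H^1}\le C\e^2$, and we may replace $\phi_\e$ by $S_\e g$. The first expansion is now \eqref{eq.SS}.

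By \eqref{eq.BPsi} and \eqref{eq.K}, $\psi=z_0+T_0F^*-S_0K^{bl}g+\lambda_0T_0\psi$. Hence $\psi\in H^1(\Omega)$ and
\begin{equation}\label{eq.psi}
\cL_0\psi=F^*+\lambda_0(\psi-S_0K^{bl}g)\in H^1(\Omega).
\end{equation}
So $\psi$ is smooth in $\Omega$, and interior estimates summed over Whitney balls show that $\delta\nabla^2\psi$ and $\delta^2\nabla^3\psi$ belong to $L^2(\Omega)$. Set
\[
w=S_\e g-U_\e-\e(\psi+\e\chi^\e\nabla\psi).
\]
By \eqref{eq.SS}, $w=O(\e^{\frac32-})$. From \eqref{eq.LS}, \eqref{eq.SS} and \eqref{eq.psi},
\[
\cL_\e S_\e g=\lambda_0g+\e(\cL_0\psi-F^*)+\e\lambda_0\chi^\e\nabla g+O(\e^{\frac32-}).
\]
Subtract \eqref{eq.second} and $\e$ times \eqref{eq.first} with $u=\psi$. In view of \eqref{est.osc},
\[
\cL_\e w=R+\e^2(R_1+\dv R_2),
\]
where $\norm{R}_{H^{-1}}\le C\e^{\frac32-}$, $|R_1|\le C|\nabla^3\psi|$ and $|R_2|\le C|\nabla^2\psi|$. Testing with $(\delta-t)_+^2w$ and letting $t\downarrow0$ gives
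\[
\norm{\delta\nabla w}_{L^2}\le C\big(\norm{w}_{L^2}+\norm{R}_{H^{-1}}
+\e^2\norm{\delta^2R_1}_{L^2}+\e^2\norm{\delta R_2}_{L^2}\big)\le C\e^{\frac32-}.
\]
Written out, this is the second expansion, up to the terms $\e^2\delta\varUpsilon^\e\nabla^3g$ and $\e^2\delta\chi^\e\nabla^2\psi$, which are $O(\e^2)$.
\end{proof}

\end{document}
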